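\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newtheorem{open}[thm]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\supp}{\mathrm{supp}}
\renewcommand{\Pr}{\mathbf{Pr}}

\begin{document}
\title{Passing the logarithmic barrier for representations of OR\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two polynomials represent the OR function if the origin is the only point of $\zo^n$ at which both are nonzero. Such pairs underlie the algebraic constructions of Ramsey graphs. The best constructions have degree $O(\sqrt n)$, while the general lower bounds are at most logarithmic, and Bhowmick and Lovett identified nonclassical polynomials as an obstacle to improving them. We prove an $\Omega(n^{1/3})$ lower bound whenever one of the two polynomials has characteristic zero, as in the Frankl--Wilson construction. The other polynomial may take values in any abelian group, and nothing is assumed about symmetry or the size of the coefficients. The bound also holds for approximate representations, where it is tight up to a constant factor for every pair of degrees. We also obtain a Schwartz--Zippel lemma and a decision tree Nullstellensatz for such pairs. The case of two fixed primes remains open.
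\end{abstract}

\section{Introduction}

For a long time, several lower bounds for polynomials over finite fields stopped at degree $\log n$. Bhowmick and Lovett~\cite{BL} gave a common explanation: the proofs also apply to nonclassical polynomials, for which logarithmic degree is the truth. Their two main examples were correlation bounds and weak representations of the OR function. The barrier for correlation bounds was recently passed by Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola~\cite{CHLLTV}, using linear algebra over a single field. The OR problem is of a different nature. It concerns two polynomials over \emph{different} rings, which cannot be added or multiplied.

In this paper we pass the barrier for the OR problem when one of the two rings is a field of characteristic zero. We do not settle the best known case of the problem, that of polynomials modulo $6$.

\paragraph{Representations of the OR function.}
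Let $G$ be an abelian group. A function $P:\zo^n\to G$ has degree at most $d$ if it is a combination of monomials of degree at most $d$ with coefficients in $G$. This covers polynomials over any field, polynomials modulo any integer, and nonclassical polynomials, for which $G=\T=\R/\Z$. Let $\supp(P)=\{x\in\zo^n:P(x)\ne0\}$. Following Gopalan~\cite{Gop}, we say that two polynomials $P,Q$, possibly over different groups, \emph{represent the OR function} if
$$
\supp(P)\cap\supp(Q)=\{0^n\}.
$$
When the groups are $\F_p$ and $\F_q$ for fixed distinct primes, this is equivalent to weak representation modulo $pq$, up to constant factors in the degrees.

Suppose that $P$ and $Q$ are defined over fields and have degrees $d$ and $k$. Join distinct $x,y\in\zo^n$ by an edge when $P(x\oplus y)\neq0$. A rank argument bounds the independent sets of this graph by $\binom{n}{\le d}$ and its cliques by $\binom{n}{\le k}$. Gopalan showed that the Ramsey graphs of Frankl and Wilson~\cite{FW}, Alon~\cite{Alon} and Grolmusz~\cite{Gro} can all be derived from representations of degree $O(\sqrt n)$. The Frankl--Wilson construction pairs characteristic $p$ with characteristic zero. For $n=p^2-1$, the relevant polynomials are
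$$
P(x)=1-|x|^{p-1}\in\F_p,\qquad Q(x)=\prod_{j=1}^{p-1}\left(1-\frac{|x|}{jp}\right)\in\R,
$$
where $|x|$ is the Hamming weight. A pair of polylogarithmic degree would give Ramsey graphs on $N$ vertices with no homogeneous set of size $\exp((\log\log N)^{O(1)})$.

Symmetric polynomials cannot beat degree $\sqrt n$~\cite{BBR,Gop}. For general polynomials, the main tool is the argument of Tardos and Barrington~\cite{TB}. It finds a combinatorial cube through the origin on which $P$ is constant, and concludes that $\deg(Q)$ is at least the dimension of this cube. It applies to a real $Q$ just as to a modular one, and gives a logarithmic bound. Our main result is an exponential improvement in the real case.

\begin{thm}[Representations of OR in mixed characteristic]\label{thm:intro:or}
Let $P$ be a polynomial of degree at most $d$ over any abelian group, and let $Q$ be a polynomial of degree at most $k$ over a field of characteristic zero, where $d,k\ge1$. If $P,Q$ represent the OR function on $n$ variables, then
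$$
n\le 22\,dk^2 .
$$
In particular, $\max(d,k)\ge\Omega(n^{1/3})$. Moreover, one of $P,Q$ has $2^{\Omega(n^{1/3})}$ monomials.
\end{thm}

So, no choice of polynomials in the Frankl--Wilson setting brings the above Ramsey bound below $\exp(\Omega((\log N)^{1/3}))$. The proof only needs $Q$ to be small, rather than zero, on $\supp(P)\setminus\{0^n\}$. For this approximate version the tradeoff $n=\Theta(dk^2)$ is the right one, for all $d$ and $k$ and over every nontrivial group.

To see how the barrier is avoided, consider the convention of~\cite{BL}, in which the modular polynomial vanishes at the origin. Suppose that $f(0^n)=0$ and $Q(0^n)\ne0$, and that $Q$ vanishes at all other boolean zeros of $f$. If $f$ is a classical polynomial over $\F_p$, then Theorem~\ref{thm:intro:or} applies to $P=1-f^{p-1}$, and for fixed $p$ one of the degrees is $\Omega(n^{1/3})$. For nonclassical $f$ this is false, as the example $f(x)=|x|/p^j$ of~\cite{BL}, with $p^j>n$ and $Q=1$, has degree $O(\log n)$. The difference is that zero sets of classical polynomials are supports of low degree polynomials.

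\paragraph{Intersecting and disjoint supports.}
If $P$ and $Q$ are defined over the same field, then the Schwartz--Zippel lemma for $PQ$ shows that $\supp(P)\cap\supp(Q)$ is either empty or has density at least $2^{-d-k}$. We prove an analogue in mixed characteristic. We also show that the intersection can be empty only for a combinatorial reason.

\begin{thm}[Supports in mixed characteristic]\label{thm:intro:supports}
Let $P$ have degree at most $d$ over any abelian group, and let $Q$ have degree at most $k$ over a field of characteristic zero, where $d,k\geq 1$.
\begin{itemize}
\item If $\supp(P)\cap\supp(Q)$ is nonempty, then its density in $\zo^n$ is at least $2^{-O(dk^2\log(2dk))}$.
\item If it is empty, then there is a decision tree of depth at most $10dk^2$ such that, at every leaf, one of $P,Q$ is identically zero.
\end{itemize}
\end{thm}

Gopalan, Lovett and Shpilka~\cite{GLS} showed that a boolean function of low degree in two different positive characteristics is a junta. Their bound is exponential in one of the degrees. If one of the characteristics is zero, we get a decision tree of polynomial depth, even when the real polynomial only gives the sign of the function.

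\begin{thm}[Modular degree and sign degree]\label{thm:intro:sign}
Let $f:\zo^n\to\zo$ have degree at most $d$ modulo some $m\ge2$, and sign degree at most $k$, where $d,k\ge 1$. Then $f$ has a decision tree of depth at most $10dk^2$.
\end{thm}

\paragraph{Finite moduli.}
Theorem~\ref{thm:intro:or} implies that for every $n$ and every prime $p$, a representation over $\F_p$ and $\F_q$ has degree at least $(n/22)^{1/3}$ for all but finitely many primes $q$. See Corollary~\ref{cor:torsion}. The threshold for $q$ is doubly exponential in the degree, so this says nothing about a fixed modulus. It does show that a representation modulo $6$ of degree $o(n^{1/3})$ would have to rely on torsion: neither of its two polynomials could be replaced by a rational polynomial of the same degree.

\begin{open}
Does the second part of Theorem~\ref{thm:intro:supports} hold, with depth $(dk)^{O(1)}$, when $P$ is over $\F_2$ and $Q$ is over $\F_3$?
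\end{open}

For exact representations a polynomial gap remains. It is easy to close when $Q$ has small integer coefficients (see Appendix~\ref{app:small}), but that argument gives nothing for general coefficients.

\begin{open}
Can the bound in Theorem~\ref{thm:intro:or} be improved to $n\le O(dk)$?
\end{open}

\paragraph{Proof ideas and related work.}
A maximal monomial of $P$ is a set of at most $d$ variables which can be used to move any point into $\supp(P)$. This observation goes back to Nisan and Smolensky (see~\cite{BdW}) and to Midrij\=anis~\cite{Mid}. On the other hand, Markov's inequality limits the number of ways to decrease $|Q|$ from a point where it is largest. For disjoint sets of variables this is due to Nisan and Szegedy~\cite{NS}, and for fractional packings to Kulkarni and Tal~\cite{KT} and Anshu, Ben-David and Kundu~\cite{ABK}. The idea of combining these two facts at a point of maximum modulus, so as to handle unbounded real polynomials, comes from the work of Kothari, Kovacs-Deak, Wang and Yang~\cite{KKWY} on rational degree. This is the closest earlier work. We use it across two characteristics.

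The main technical step is Lemma~\ref{lem:spread}. It shows that after querying at most $2td$ variables, any polynomial of degree $d$ becomes constant, or else has a distribution on its maximal monomials which uses each variable with probability at most $1/t$. The proof tracks the optimum of a strongly concave program. It loses no logarithmic factors, which is what makes the final tradeoff tight.

\subsection{Organisation}
Section~\ref{sec:prelim} contains the two known facts mentioned above, with proofs. In Section~\ref{sec:spread} we spread out the maximal monomials of a polynomial. In Section~\ref{sec:or} we prove the bounds on representations of the OR function. Theorems~\ref{thm:intro:supports} and~\ref{thm:intro:sign} are proved in Section~\ref{sec:supports}. Appendix~\ref{app:small} treats polynomials with small coefficients.

\section{Preliminaries}\label{sec:prelim}

We identify a subset of $[n]$ with its indicator vector. So, $x\oplus B$ is the point obtained from $x$ by flipping the coordinates in $B$. Throughout, $d$ and $k$ are positive integers. A finitely generated field of characteristic zero embeds in $\C$, so we may always take $Q$ to be complex valued. The \emph{sign degree} of $f:\zo^n\to\zo$ is the least degree of a real polynomial which is positive on $f^{-1}(1)$ and negative on $f^{-1}(0)$.

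\paragraph{Polynomials over abelian groups.}
By M\"obius inversion, every function $P:\zo^n\to G$ has a unique expansion
$$
P(x)=\sum_{S\subseteq[n]}c_S\prod_{i\in S}x_i,\qquad\text{where}\qquad c_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}P(T)\in G .
$$
The sets $S$ with $c_S\ne0$ are the \emph{monomials} of $P$, and the degree of $P$ is the largest size of a monomial. A monomial is \emph{maximal} if no other monomial contains it. Note that $c_S$ is a derivative of order $|S|$ at the origin. Hence, a nonclassical polynomial of degree $d$ on $\F_p^n$ restricts to a function of degree at most $d$ on $\zo^n$.

\begin{clm}\label{clm:monomial}
Let $P:\zo^n\to G$ have degree at most $d$.
\begin{enumerate}
\item If $S$ is a maximal monomial, then for every $x$ there is a set $B\subseteq S$ with $P(x\oplus B)\ne0$.
\item If $S$ is a nonempty maximal monomial, then for every $x$ there is a set $B\subseteq S$ with $P(x\oplus B)\ne P(x)$.
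\item If $P(0^n)\ne0$, then every set $S$ of size $d+1$ has a nonempty subset $B$ with $P(B)\ne0$.
\end{enumerate}
\end{clm}

\begin{proof}
For any $S$ and $x$, expanding $P$ gives
$$
\sum_{T\subseteq S}(-1)^{|S\setminus T|}P\big((x\setminus S)\cup T\big)=\sum_{S\subseteq S'\subseteq S\cup x}c_{S'} .
$$
If $S$ is a maximal monomial, then the right hand side is $c_S\ne0$. So the values of $P$ on the left are not all zero, and if $S\ne\emptyset$ they are not all equal. If $|S|=d+1$ and $x=0^n$, then the right hand side is zero. So the term $T=\emptyset$ cannot be the only nonzero term on the left.
\end{proof}

The first item implies that a nonzero polynomial of degree at most $d$ is nonzero on at least a $2^{-d}$ fraction of the cube.

\paragraph{A fractional Markov inequality.}
Markov's inequality states that a real univariate polynomial $\rho$ of degree at most $D$ satisfies $\max_{[0,1]}|\rho'|\le2D^2\max_{[0,1]}|\rho|$. The same holds for complex $\rho$, by considering the real part of $e^{i\theta}\rho$ for each $\theta$. Let $T_r$ denote the Chebyshev polynomial, defined by $T_r(\cos\theta)=\cos(r\theta)$.

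We call a random set $B\subseteq[n]$ \emph{$t$-spread} if $\Pr[v\in B]\le1/t$ for all $v\in[n]$. The next lemma is essentially from~\cite{ABK}.

\begin{lem}\label{lem:markov}
Let $Q:\zo^n\to\C$ have degree at most $k$, and let $M=\max_x|Q(x)|$. If $B$ is $t$-spread, then for every $x\in\zo^n$,
$$
\big|\E[Q(x\oplus B)]-Q(x)\big|\le\frac{\pi^2k^2}{2t}\,M .
$$
\end{lem}

\begin{proof}
Flipping coordinates preserves the degree, so assume $x=0^n$. For each $N$ choose a list of sets $B_1,\ldots,B_N$, such that the empirical distribution of the list tends to the distribution of $B$ as $N\to\infty$. Let $m$ be the least positive integer such that each variable lies in at most $m$ sets of the list. Then $m\le N/t+o(N)$.

Let $r=\lceil\frac\pi2\sqrt m\rceil$ and $a=1-\cos(\pi/r)$, so that $a\le\pi^2/(2r^2)\le2/m$. The polynomial
$$
g(w)=\frac{1-T_r(1-aw)}{2}
$$
has degree $r$, maps $[0,m]$ into $[0,1]$, and satisfies $g(0)=0$ and $g(1)=1$. View $Q$ as a multilinear polynomial, and note that $|Q|\le M$ on $[0,1]^n$. For $y\in\zo^N$ define
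$$
R(y)=Q(z_1,\ldots,z_n),\qquad z_v=g\Big(\sum_{i:\,v\in B_i}y_i\Big).
$$
Then $R$ has degree at most $kr$ and $|R|\le M$. Also $R(0^N)=Q(0^n)$, and the value of $R$ at the $i$-th unit vector is $Q(B_i)$.

Let $\rho(\lambda)$ be the expectation of $R(y)$ when the bits of $y$ are independent with mean $\lambda$. This is a polynomial of degree at most $kr$ which is bounded by $M$ on $[0,1]$. By Markov's inequality,
$$
\Big|\sum_{i=1}^N\big(Q(B_i)-Q(0^n)\big)\Big|=|\rho'(0)|\le2k^2r^2M .
$$
Divide by $N$ and let $N\to\infty$. The lemma follows since $r^2/N\le\pi^2/(4t)+o(1)$.
\end{proof}

We will use several times that $\pi^2/2<5$.

\section{Spreading the maximal monomials}\label{sec:spread}

Claim~\ref{clm:monomial} and Lemma~\ref{lem:markov} can be combined if no variable appears in too many maximal monomials.

\begin{define}
A polynomial $P:\zo^n\to G$ is \emph{$t$-spread} if there is a $t$-spread random set which is always a nonempty maximal monomial of $P$.
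\end{define}

We show that a shallow decision tree makes any polynomial constant or spread.

\begin{lem}\label{lem:spread}
Let $P:\zo^n\to G$ have degree at most $d$, and let $t\ge1$ be real. There is a decision tree of depth at most $2td$ such that the restriction of $P$ to each leaf is either constant or $t$-spread.
\end{lem}

Querying a popular variable can expose many new maximal monomials, so their number is a poor measure of progress. Instead, we measure how much probability can be placed on the variables without concentrating it.

Let $\Delta(P)$ consist of the empty set and all subsets of monomials of $P$. Let $K(P)\subseteq[0,1]^n$ be the convex hull of $\Delta(P)$. Equivalently, $K(P)$ is the set of vectors $(\Pr[v\in S])_{v\in[n]}$, where $S$ is a random member of $\Delta(P)$. Define
$$
\varphi(u)=\sum_{v\in[n]}\Big(u_v-\frac t2u_v^2\Big),\qquad \Phi(P)=\max_{u\in K(P)}\varphi(u).
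$$
We have $0\le\Phi(P)\le d$, since $0\in K(P)$ and $\sum_vu_v\le d$ on $K(P)$. We regard a restriction of $P$ as a function on $\zo^n$ which does not depend on the fixed variables.

\begin{clm}\label{clm:step}
Suppose that $P$ is neither constant nor $t$-spread. Then there is a nonempty set $H$ of variables on which $P$ depends, such that every polynomial $P'$ obtained by fixing the variables in $H$ satisfies
$$
\Phi(P')\le\Phi(P)-\frac{|H|}{2t}.
$$
\end{clm}

\begin{proof}
Let $u$ maximize $\varphi$ on $K(P)$, and let $w=\nabla\varphi(u)$, so that $w_v=1-tu_v$. As $K(P)$ is convex,
\begin{equation}\label{eq:opt}
\langle w,u'-u\rangle\le0\qquad\forall u'\in K(P).
\end{equation}
Define $H=\{v:u_v\ge1/t\}$. Each variable in $H$ lies in a monomial of $P$.

We first show that $H$ is nonempty. Suppose not, so that $w_v>0$ for all $v$. Let $S$ be a random member of $\Delta(P)$ with $\Pr[v\in S]=u_v$ for all $v$. Then $S$ is $t$-spread. By~\eqref{eq:opt}, every set in $\Delta(P)$ has $w$-weight at most $\langle w,u\rangle$, which is the expected weight of $S$. So with probability one, $S$ has the largest possible weight. Since the weights are positive, $S$ is maximal under inclusion in $\Delta(P)$. Since $P$ is not constant, $S$ is a nonempty maximal monomial. This contradicts the assumption that $P$ is not $t$-spread.

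Now fix the variables in $H$ to arbitrary values. Each monomial of $P'$ has the form $S\setminus H$ for a monomial $S$ of $P$. Hence every $u'\in K(P')$ lies in $K(P)$ and vanishes on $H$. As $\varphi$ is quadratic,~\eqref{eq:opt} gives
$$
\varphi(u')=\varphi(u)+\langle w,u'-u\rangle-\frac t2\|u'-u\|_2^2\le\Phi(P)-\frac t2\sum_{v\in H}u_v^2\le\Phi(P)-\frac{|H|}{2t}.
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
As long as the current restriction of $P$ is neither constant nor $t$-spread, query the set $H$ given by Claim~\ref{clm:step}. Along any path, $\Phi$ drops by at least $1/(2t)$ per queried variable. It starts at a value of at most $d$ and stays nonnegative. So at most $2td$ variables are queried.
\end{proof}

\section{Representations of the OR function}\label{sec:or}

We prove the lower bound for a relaxed notion of representation.

\begin{define}
Let $0\le\eps<1$. Polynomials $P:\zo^n\to G$ and $Q:\zo^n\to\C$ \emph{represent the OR function with error $\eps$} if
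\begin{itemize}
\item $P(0^n)\ne0$ and $Q(0^n)=1$.
\item For every $x\ne0^n$, either $P(x)=0$ or $|Q(x)|\le\eps$.
\end{itemize}
\end{define}

Up to scaling $Q$, the case $\eps=0$ is the definition from the introduction. We stress that $Q$ may be arbitrarily large on the zeros of $P$. Setting some of the variables to zero leaves a representation on the remaining variables.

\begin{thm}\label{thm:or}
If $P,Q$ have degrees at most $d,k$ and represent the OR function with error $\eps$, then
$$
n\le\frac{22\,dk^2}{1-\eps}.
$$
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $t=6k^2/(1-\eps)$, and take the leaf which contains $0^n$. Let $U$ be the set of its free variables, so that $|U|\ge n-2td$. From now on $P$ and $Q$ denote the restrictions to $\zo^U$. They represent the OR function with error $\eps$, and $P$ is constant or $t$-spread.

We first show that $|Q|\le1$ on $\zo^U$. Suppose instead that $M=\max|Q|>1$, and let $x$ attain the maximum. Then $x\ne0$ and $P(x)=0$. So $P$ is not constant, and it has a $t$-spread random maximal monomial $S$. By Claim~\ref{clm:monomial}, for each value of $S$ we can choose $B\subseteq S$ with $P(x\oplus B)\ne0$. The random set $B$ is also $t$-spread.

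We have $|Q(x\oplus B)|\le\eps$ unless $B=x$, in which case $Q(x\oplus B)=1$. Since $x$ is nonempty, $\Pr[B=x]\le1/t$. So $|\E[Q(x\oplus B)]|\le\eps+1/t\le(\eps+1/t)M$. By Lemma~\ref{lem:markov},
$$
\Big(1-\eps-\frac1t\Big)M\le\frac{\pi^2k^2}{2t}M .
$$
This gives $1-\eps<(5k^2+1)/t\le6k^2/t=1-\eps$, a contradiction.

Next, we bound $|U|$. Suppose that $|U|>d$, and let $S$ be a uniformly random subset of $U$ of size $d+1$. By Claim~\ref{clm:monomial}, we can choose a nonempty $B\subseteq S$ with $P(B)\ne0$. Then $|Q(B)|\le\eps$, and $B$ is $\frac{|U|}{d+1}$-spread. Lemma~\ref{lem:markov}, applied at the origin with $M=1$, gives
$$
1-\eps\le\frac{5k^2(d+1)}{|U|}.
$$
Hence $|U|\le10dk^2/(1-\eps)$, and this also holds if $|U|\le d$. We conclude that
$$
n\le2td+|U|\le\frac{22\,dk^2}{1-\eps}.
$$
\end{proof}

The dependence on $d$, $k$ and $\eps$ is optimal for all $\eps\ge1/2$.

\begin{lem}\label{lem:tight}
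Let $G$ be a nontrivial abelian group and let $1/2\le\eps<1$. If $n\le dk^2/(1-\eps)$, then there are polynomials $P:\zo^n\to G$ and $Q:\zo^n\to\R$ of degrees at most $d,k$ which represent the OR function with error $\eps$.
\end{lem}

\begin{proof}
Fix a nonzero $g\in G$, and define
$$
P(x)=\sum_{|S|\le d}(-1)^{|S|}g\prod_{i\in S}x_i,\qquad
Q(x)=\frac{T_k\big(1+2(d+1-|x|)/n\big)}{T_k\big(1+2(d+1)/n\big)} .
$$
Then $P(0^n)=g$ and $Q(0^n)=1$. If $1\le|x|\le d$, then $P(x)=(1-1)^{|x|}g=0$. If $d+1\le|x|\le n$, then the numerator of $Q(x)$ lies in $[-1,1]$. Since $T_k(1+\delta)\ge1+k^2\delta$ for $\delta\ge0$, the denominator is at least $1+2(1-\eps)\ge1/\eps$.
\end{proof}

We next bound the number of monomials. Together with Theorem~\ref{thm:or}, this proves Theorem~\ref{thm:intro:or}.

\begin{cor}
If $P,Q$ represent the OR function with error $0$, and each has at most $s$ monomials, then $s\ge2^{(n/44)^{1/3}-3}$.
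\end{cor}

\begin{proof}
Let $D=\lceil\log_2(4s)\rceil$. Set each variable to zero independently with probability $1/2$. The probability that some monomial of degree greater than $D$ survives is at most $2s\cdot2^{-D-1}\le1/4$. With probability at least $1/2$, at least $n/2$ variables stay free. So there is a representation of degree at most $D$ on at least $n/2$ variables. Theorem~\ref{thm:or} gives $n/2\le22D^3$, and $D\le\log_2s+3$.
\end{proof}

Finally, we record what the theorem says when both groups are arbitrary.

\begin{cor}\label{cor:torsion}
Let $n>22dk^2$ and $D=\binom{22dk^2+1}{\le k}$. Let $P:\zo^n\to G$ have degree at most $d$, with $P(0^n)\ne0$. Then there is an integer $1\le N\le D^{D/2}$ with the following property. If $Q$ has degree at most $k$ over any abelian group, and vanishes on $\supp(P)\setminus\{0^n\}$, then $N\cdot Q(0^n)=0$.
\end{cor}

In particular, $P$ is not part of a representation whose other polynomial has degree at most $k$ over $\F_q$, for any prime $q>D^{D/2}$.

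\begin{proof}
By setting variables to zero, we may assume $n=22dk^2+1$. Let $\nu(x)\in\zo^D$ list the values at $x$ of all monomials of degree at most $k$, and let $A=\supp(P)\setminus\{0^n\}$. The vector $\nu(0^n)$ lies in the rational span of $\{\nu(x):x\in A\}$. Otherwise, some rational polynomial of degree at most $k$ would equal $1$ at the origin and vanish on $A$, contradicting Theorem~\ref{thm:or}.

Choose a basis $\nu(x_1),\ldots,\nu(x_r)$ of this span with $x_i\in A$. Let $N$ be the absolute value of a nonzero $r\times r$ minor of these vectors. By Hadamard's inequality, $N\le D^{D/2}$. By Cramer's rule, $N\nu(0^n)=\sum_ia_i\nu(x_i)$ for some integers $a_i$. Hence $N\cdot Q(0^n)=\sum_ia_iQ(x_i)=0$.
\end{proof}

\section{Intersecting and disjoint supports}\label{sec:supports}

In this section, $P:\zo^n\to G$ has degree at most $d$ and $Q:\zo^n\to\C$ has degree at most $k$. A \emph{$W$-subcube} is a set obtained by fixing all the variables outside $W$. We start by showing that spread maximal monomials force the two supports to meet.

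\begin{clm}\label{clm:meet}
Suppose that there is a $5k^2$-spread random set $S$ which is always a maximal monomial of $P$ contained in $W$. Then every $W$-subcube which meets $\supp(Q)$ also meets $\supp(P)\cap\supp(Q)$.
\end{clm}

\begin{proof}
Let $x$ maximize $|Q|$ on the subcube, and let $M=|Q(x)|>0$. By Claim~\ref{clm:monomial}, choose $B\subseteq S$ with $P(x\oplus B)\ne0$. The point $x\oplus B$ lies in the same subcube. If $Q(x\oplus B)$ were always zero, then Lemma~\ref{lem:markov} for the restriction of $Q$ would give $M\le\frac{\pi^2}{10}M$. This is false.
\end{proof}

The second part of Theorem~\ref{thm:intro:supports} follows at once.

\begin{thm}
If $\supp(P)\cap\supp(Q)=\emptyset$, then there is a decision tree of depth at most $10dk^2$ such that, at every leaf, one of $P,Q$ is identically zero.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $t=5k^2$, and restrict $P$ and $Q$ to a leaf. If $P$ is constant, then either it is zero, or its support is the whole leaf and $Q$ is zero. If $P$ is $t$-spread, then $Q$ is zero by Claim~\ref{clm:meet}, with $W$ the set of all free variables.
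\end{proof}

For the first part, we need the spread to be witnessed by a small set of variables.

\begin{clm}\label{clm:sample}
If $P$ is $15k^2$-spread, then the hypothesis of Claim~\ref{clm:meet} holds for some set $W$ of size $O(dk^2\log(2dk))$.
\end{clm}

\begin{proof}
Let $t=15k^2$, $L=\lceil12\ln(td)\rceil$ and $N=tL$. Let $S_1,\ldots,S_N$ be independent copies of a $t$-spread random maximal monomial. Fix $i$, condition on $S_i$, and let $v\in S_i$. The number of indices $j\ne i$ with $v\in S_j$ has expectation at most $L$. By the Chernoff bound, it is at least $2L$ with probability at most $e^{-L/3}$. There are at most $Nd=tdL$ pairs $(i,v)$ to consider, and
$$
e^{L/3}=e^{L/6}\cdot e^{L/6}>(td)^2\cdot L/6>tdL .
$$
So we can fix the list such that each variable lies in at most $3L$ of its sets. A uniformly random set from this list contains any given variable with probability at most $3L/N=1/(5k^2)$. Take $W=\bigcup_iS_i$, which has size at most $tdL$.
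\end{proof}

\begin{thm}
If $\supp(P)\cap\supp(Q)\ne\emptyset$, then
$$
\Pr_{x\in\zo^n}\big[P(x)\ne0\text{ and }Q(x)\ne0\big]\ge2^{-O(dk^2\log(2dk))}.
$$
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $t=15k^2$, and restrict $P$ and $Q$ to a leaf which contains a point of the intersection. This leaf has density at least $2^{-30dk^2}$. Both restrictions are nonzero, and so $\supp(Q)$ has density at least $2^{-k}$ in the leaf. If $P$ is constant on the leaf, we are done.

Otherwise $P$ is $t$-spread. Let $W$ be given by Claim~\ref{clm:sample}, and partition the leaf into $W$-subcubes. At least a $2^{-k}$ fraction of them meet $\supp(Q)$. By Claim~\ref{clm:meet}, each of these contains a point of the intersection. So the intersection has density at least $2^{-30dk^2-k-|W|}$ in $\zo^n$.
\end{proof}

We conclude with the bound for boolean functions.

\begin{proof}[Proof of Theorem~\ref{thm:intro:sign}]
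Let $P$ be $f$ viewed as a function to $\Z_m$, and let $Q$ be a real polynomial of degree at most $k$ which gives the sign of $f$. Apply Lemma~\ref{lem:spread} with $t=5k^2$. It suffices to show that $P$ is not $t$-spread at any leaf.

Suppose that it is, and let $S$ be a $t$-spread random nonempty maximal monomial of the restriction. Let $x$ maximize $|Q|$ on the leaf, and let $M=|Q(x)|>0$. By the second item of Claim~\ref{clm:monomial}, choose $B\subseteq S$ with $f(x\oplus B)\ne f(x)$. Then $Q(x\oplus B)$ and $Q(x)$ always have opposite signs. So $|\E[Q(x\oplus B)]-Q(x)|\ge M$, while Lemma~\ref{lem:markov} bounds this quantity by $\frac{\pi^2}{10}M<M$.
\end{proof}

\appendix

\section{Representations with small coefficients}\label{app:small}

When $Q$ has integer coefficients, one can reduce it modulo a power of $p$ and work in a single ring. We use the modulus amplifying polynomials of Beigel and Tarui~\cite{BeTa}. For each $b\ge1$ there is a polynomial $A_b\in\Z[z]$ of degree $2b-1$ such that, for $e\in\zo$, if $z\equiv e\pmod p$ then $A_b(z)\equiv e\pmod{p^b}$.

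\begin{lem}
Let $P$ over $\F_p$ and $Q$ over $\Z$ have degrees at most $d,k$ and represent the OR function. If $p^b$ does not divide $Q(0^n)$, then
$$
n\le k+(2b-1)(p-1)d .
$$
\end{lem}

\begin{proof}
Let $\widetilde P$ be an integer polynomial of degree at most $d$ which reduces to $P$. Modulo $p^b$, the polynomial $A_b(\widetilde P^{\,p-1})$ is the indicator of $\supp(P)$. So on $\zo^n$,
$$
Q\cdot A_b(\widetilde P^{\,p-1})\equiv Q(0^n)\prod_{i=1}^n(1-x_i)\pmod{p^b}.
$$
The right hand side has degree $n$, and the left hand side has degree at most $k+(2b-1)(p-1)d$.
\end{proof}

For fixed $p$ and $|Q(0^n)|\le n^{O(k)}$, this gives $n\le O(dk\log n)$. In general, however, the coefficients of $Q$ solve a linear system with $\binom n{\le k}$ unknowns. The resulting bound on $b$ exceeds $n$, and the lemma becomes empty. Theorem~\ref{thm:or} has no such restriction.

\end{document}
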